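\documentclass{article}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Glob}{Glob}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\id}{id}

\title{Hom \(\omega\)-categories inherit freeness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

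\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Benjamin and Markakis that the homs
  of a weak \(\omega\)-category free on a computad are again free on a
  computad. We first show that a weak \(\omega\)-category is free exactly when
  its cells decompose in at most one way and decomposition terminates. We then
  observe that both conditions pass to homs, because the operations of a hom
  are among those of the ambient \(\omega\)-category. Finally, we deduce from
  the same criterion that sub-\(\omega\)-categories and non-empty limits of
  free \(\omega\)-categories are free.
\end{abstract}

\section{Introduction}

Computads, introduced by Street~\cite{street}, describe higher categories by
generators, where the boundary of each generator may be a composite of
generators of lower dimension. The higher categories they generate are easy to
map out of, and they serve as cofibrant objects~\cite{markakis}. It is
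therefore useful to know which constructions preserve them.

For strict \(\omega\)-categories, forming homs does not. Two generating
endomorphisms of an identity arrow commute by the Eckmann-Hilton argument, and
this is a relation between arrows of the hom. For the weak
\(\omega\)-categories of Batanin and Leinster~\cite{batanin,leinster}, Benjamin
and Markakis~\cite{bm} proved that no such relation appears: every hom of an
\(\omega\)-category free on a computad is free on a computad, whose generators
are the indecomposable cells of the hom.

\paragraph{Contributions.}
We give a simpler proof of this theorem, for arbitrary computads and
basepoints. The idea is to express freeness without mentioning generators. An
\(\omega\)-category is free if and only if each cell is the value of at most
one basic operation on at most one diagram, and passing from a cell to its
arguments terminates. This takes one paragraph to prove. The generators of a
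hom are very different from those of the ambient \(\omega\)-category, but these
two conditions survive when cells and operations are discarded, and that is all
that happens when one forms a hom.

From the literature we use only the definition and the basic properties of
computads, due to Dean et al.~\cite{dean} and stated in
Section~\ref{sec:comp}. No result of~\cite{bm} is assumed. In particular, we
include the construction of the hom \(\omega\)-category.

\paragraph{Related work.}
The only earlier proof that we know is that of~\cite{bm}. There, suspension is
extended to a functor on computads, and the hom is induced by a morphism of
monads obtained as a mate. A computad of indecomposable cells is then built by
pullbacks. Its comparison map to the hom is shown to be injective by a case
analysis that unfolds the mate, and surjective by a further induction. We keep
from that proof the choice of generators, which is forced, and the injectivity
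of suspension. The recursive formula for suspension is also theirs, and goes
back to Benjamin's thesis~\cite{benjamin}. We do without the suspension of
computads, the mates and the pullbacks, and we replace the injectivity and
surjectivity arguments by one count of preimages in which homs play no part.
Homs were first constructed, operadically, by Cottrell and Fujii~\cite{cf};
throughout, we mean the homs of~\cite{bm}.

Our criterion is a globular version of the classical description of absolutely
free algebras by Peano-style axioms; see for example~\cite{lowig}. Regarding a
term with a foreign head symbol as a variable is likewise a standard device in
rewriting~\cite[Chapter~9]{bn}. Other sufficient conditions for freeness are
cofibrancy, due to Markakis~\cite{markakis}, and in the strict case the
existence of a discrete Conduch\'e functor to a free \(\omega\)-category, due
to Guetta~\cite{guetta}. We use neither.

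\paragraph{Overview.}
Section~\ref{sec:pd} fixes notation for pasting diagrams.
Section~\ref{sec:comp} recalls computads and proves the criterion,
Proposition~\ref{prop:criterion}. In Section~\ref{sec:hom}, we construct homs
and deduce the main result, Theorem~\ref{thm:main}. Section~\ref{sec:app},
which is not needed for that result, applies the criterion to
sub-\(\omega\)-categories and limits.

\section{Globular sets and pasting diagrams}\label{sec:pd}

A \emph{globular set} \(P\) consists of disjoint sets \(P_n\) of \(n\)-cells
and functions \(\src,\tgt\colon P_{n+1}\to P_n\), such that the source and
target of any cell are parallel. Here two \(n\)-cells are \emph{parallel} when
\(n=0\) or they have the same source and the same target. We call a globular
set \emph{bipointed} when two \(0\)-cells \(x_-,x_+\) of it, possibly equal,
have been chosen.

The \emph{hom} \(\Omega X\) of a bipointed globular set has as \(n\)-cells the
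\((n+1)\)-cells of \(X\) with iterated source \(x_-\) and iterated target
\(x_+\). The \emph{suspension} \(\Sigma P\) is the bipointed globular set with
two \(0\)-cells \(v_-,v_+\) and with \((\Sigma P)_{n+1}=P_n\), such that
\(\Omega\Sigma P=P\). Maps \(u\colon P\to\Omega X\) correspond bijectively to
bipointed maps
\[
  \overline u\colon\Sigma P\to X,\qquad
  \overline u(v_\pm)=x_\pm,\qquad \overline u(p)=u(p).
\]

A \emph{Batanin tree} is, inductively, a finite list
\(B=\br[B_1,\dots,B_m]\) of Batanin trees. Its globular set of
\emph{positions} \(\Pos B\) is obtained by gluing
\(\Sigma\Pos B_1,\dots,\Sigma\Pos B_m\) end to end, and is a point if \(m=0\).
The largest dimension of a position is denoted by \(\dim B\). Cutting \(B\) at
height \(k\) gives a tree \(\partial_kB\), with source and target inclusions
\(s_k^B,t_k^B\colon\Pos\partial_kB\to\Pos B\). For \(k=0\) these pick the two
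ends, and for \(k>0\) they are glued from the maps \(\Sigma s_{k-1}^{B_i}\) and
\(\Sigma t_{k-1}^{B_i}\) respectively. Thus, by definition, the tree
\(\Sigma B=\br[B]\) satisfies
\begin{equation}\label{eq:tree}
  \Pos\Sigma B=\Sigma\Pos B,\quad
  \partial_{k+1}\Sigma B=\Sigma\partial_kB,\quad
  s_{k+1}^{\Sigma B}=\Sigma s_k^B,\quad
  t_{k+1}^{\Sigma B}=\Sigma t_k^B.
\end{equation}

\section{Computads and free \texorpdfstring{\(\omega\)}{omega}-categories}
\label{sec:comp}

We recall what we need from Dean et al.~\cite{dean}. A \emph{computad} \(C\)
has a set of \emph{generators} in each dimension, and it generates a globular
set \(\Cell C\). Each generator of dimension \(n>0\) is attached to a pair of
parallel \((n-1)\)-cells, its source and target. A globular set \(P\) gives a
computad \(\Free P\) whose generators are the cells of \(P\), and there is an
adjunction
\[ \Free\colon\Glob\rightleftarrows\Comp\colon\Cell. \]
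The algebras of the induced monad \((T,\eta,\mu)\) are the (weak)
\emph{\(\omega\)-categories}. The comparison functor
\(K\colon\Comp\to\omega\Cat\) makes \(\Cell C\) into an \(\omega\)-category,
and it is fully faithful~\cite[Proposition~4.6]{dean}. An \(\omega\)-category
is \emph{free on a computad}, or simply \emph{free}, when it is isomorphic to
some \(KC\).

\paragraph{Cells.}
Cells are defined by recursion on their dimension \(n\). An \emph{operation} of
dimension \(n>0\) is a triple \(f=(B,a,b)\), where \(\dim B\le n\) and \(a,b\)
are parallel \((n-1)\)-cells of \(T\Pos B\) forming a \emph{full} pair. This
means that
\[ a=T(s_{n-1}^B)(a'),\qquad b=T(t_{n-1}^B)(b') \]
for cells \(a',b'\) whose supports both contain every position of
\(\partial_{n-1}B\). The \(n\)-cells of \(C\) are generated inductively by two
constructors:
\begin{itemize}[noitemsep]
  \item a cell \(v\) for every generator \(v\) of dimension \(n\);
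  \item a cell \(f(x)\) for every operation \(f=(B,a,b)\) of dimension \(n\)
    and every map of globular sets \(x\colon\Pos B\to\Cell C\).
\end{itemize}
In particular, the constructors are injective and have disjoint images. The
cell \(f(x)\) is written \(\coh(B,(a,b),\tau)\) in~\cite{dean,bm}, where
\(\tau\) is the transpose of \(x\). The \emph{support} of a cell of \(TP\) is a
set of cells of \(P\). For a generator \(p\) it consists of \(p\) and its
iterated sources and targets, and for \(f(x)\) it is the union of the supports
of the values of \(x\).

\paragraph{Evaluation.}
Let \((X,\alpha)\) be an \(\omega\)-category and \(u\colon P\to X\) a map of
globular sets. We write \(c\mapsto c[u]\) for the morphism
\(\alpha\circ Tu\colon TP\to X\) extending \(u\). If \(c\) is an \(n\)-cell,
then \(c\) and \(c[u]\) involve \(P\) and \(u\) only in dimensions at most
\(n\). An operation \(f=(B,a,b)\) acts on maps \(x\colon\Pos B\to X\) by
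\(f(x)=f(\eta)[x]\), and for \(X=KC\) this is the constructor above. Every
morphism \(\sigma\) of \(\omega\)-categories satisfies
\(\sigma(c[u])=c[\sigma u]\), and we have
\begin{equation}\label{eq:op}
  \sigma(f(x))=f(\sigma x),\qquad \src f(x)=a[x],\qquad \tgt f(x)=b[x].
\end{equation}

\paragraph{The universal property.}
Let \(C_n\) be the computad \(C\) with its generators above dimension \(n\)
removed, so that \(KC_{-1}\) is empty, and \(KC_n\) has the same cells as
\(KC\) up to dimension \(n\). Extending a morphism
\(\sigma\colon KC_{n-1}\to X\) to \(KC_n\) amounts to choosing, for each
generator \(v\) of dimension \(n\), an \(n\)-cell of \(X\), which for \(n>0\)
must have source \(\sigma(\src v)\) and target \(\sigma(\tgt v)\). Moreover,
\(KC\) is the colimit of the \(KC_n\)~\cite[Section~6]{dean}.

\subsection{Recognising free \texorpdfstring{\(\omega\)}{omega}-categories}

\begin{definition}
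  Let \(c\) be a cell of an \(\omega\)-category. Whenever \(c=f(x)\) for an
  operation \(f\), we call the values of \(x\) \emph{arguments} of \(c\). If
  \(c\) is not of this form, we call it \emph{indecomposable}, as
  in~\cite{bm}.
\end{definition}

\begin{proposition}\label{prop:criterion}
  An \(\omega\)-category \(X\) is free on a computad if and only if
  \begin{enumerate}[noitemsep]
    \item[\textup{(U)}] \(f(x)=g(y)\) in \(X\) implies \(f=g\) and \(x=y\), and
    \item[\textup{(W)}] the relation ``is an argument of'' is well-founded on
      the cells of \(X\).
  \end{enumerate}
  In that case, the generators are the indecomposable cells of \(X\).
\end{proposition}

\begin{proof}
  Both conditions hold in \(KC\), because its cells are generated inductively,
  one dimension at a time. Conversely, assume (U) and (W). Starting from the
  empty computad \(D_{-1}\), we build computads \(D_n\) and compatible
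  morphisms \(\sigma\colon KD_n\to X\) that are bijective up to dimension
  \(n\). Their colimit is then an isomorphism \(KD\to X\).

  To obtain \(D_n\) from \(D_{n-1}\), add one generator for each indecomposable
  \(n\)-cell \(c\) of \(X\), attach it to the unique preimage of the boundary
  of \(c\), and let \(\sigma\) send it to \(c\). Nothing changes below
  dimension \(n\). We show by induction along (W) that each \(n\)-cell \(c\) of
  \(X\) has exactly one preimage. Recall that \(\sigma(g(y))=g(\sigma y)\). If
  \(c\) is indecomposable, its only preimage is therefore its generator. If
  \(c=f(x)\), then by (U) its preimages are the cells \(f(y)\) with
  \(\sigma y=x\). Each argument \(x(p)\) has dimension at most \(n\), so by
  induction it has exactly one preimage \(y(p)\). The function \(y\) commutes
  with sources and targets, since \(\sigma y=x\) does and \(\sigma\) is
  injective below dimension \(n\). Hence there is exactly one such \(y\).
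\end{proof}

\section{Suspension and homs}\label{sec:hom}

An operation \(f\) acts on a hom through an operation \(\Sigma f\) of the
ambient \(\omega\)-category, one dimension higher. For instance, arrows of a
hom are composed by the vertical composition of \(2\)-cells. We now make this
precise and apply the criterion.

\subsection{The suspension of an operation}

We define the suspension \(Sc\) of a cell \(c\) of \(TP\), and the suspension
\(\Sigma f\) of an operation, by the clauses
\begin{equation}\label{eq:susp}
  Sp=p,\qquad S(f(x))=(\Sigma f)(\overline{Sx}),\qquad
  \Sigma(B,a,b)=(\Sigma B,Sa,Sb).
\end{equation}

\begin{lemma}\label{lem:susp}
  These clauses define injective maps of globular sets
  \(S\colon TP\to\Omega T\Sigma P\), and an injective function \(\Sigma\) from
  operations to operations. For every cell \(c\) of \(TP\) and every map
  \(u\colon P\to TQ\),
  \begin{equation}\label{eq:subst}
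    S(c[u])=(Sc)[\overline{Su}],\qquad \supp Sc=\supp c\cup\{v_-,v_+\}.
  \end{equation}
\end{lemma}

\begin{proof}
  Assume all claims for cells and operations of dimension less than \(n\), and
  let \(f=(B,a,b)\) be an operation of dimension \(n\). The cells \(Sa,Sb\) are
  parallel in \(T\Sigma\Pos B\). If \(a',b'\) witness the fullness of
  \((a,b)\), then \eqref{eq:subst} with \(u=\eta s_{n-1}^B\) and
  \(u=\eta t_{n-1}^B\), together with \eqref{eq:tree}, gives
  \[ Sa=T(s_n^{\Sigma B})(Sa'),\qquad Sb=T(t_n^{\Sigma B})(Sb'), \]
  where the supports of \(Sa'\) and \(Sb'\) contain every position of
  \(\partial_n\Sigma B\). So \(\Sigma f\) is an operation. It determines \(f\),
  because \(\br[B]\) determines \(B\), and \(S\) is injective in dimension
  \(n-1\).

  Next, \eqref{eq:susp} defines \(S\) on \(n\)-cells by structural recursion,
  provided that we check along the way that \(S\) lands in the hom and
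  preserves boundaries. For generators, this is the definition of
  \(\Sigma P\). For the other cells, both facts follow from
  \[ \src S(f(x))=(Sa)[\overline{Sx}]=S(a[x])=S(\src f(x)) \]
  and the same equation for targets.

  The remaining claims follow by structural induction on the \(n\)-cell \(c\).
  Equations~\eqref{eq:subst} hold for generators by definition. For \(c=f(x)\),
  the two sides of the first one apply \(\Sigma f\) to maps that fix \(v_\pm\)
  and send a position \(p\) of \(B\) to \(S(x(p)[u])\) and to
  \((Sx(p))[\overline{Su}]\) respectively, and these agree by induction. The
  second holds because the arguments of \(Sc\) are \(v_\pm\) and the cells
  \(Sx(p)\). Finally, let \(Sc=Sd\). If one of \(c,d\) is a generator, then so
  is the other, and \(c=d\). Otherwise \(c=f(x)\) and \(d=g(y)\) with
  \(\Sigma f=\Sigma g\) and \(Sx=Sy\). Then \(f=g\) as shown above, and \(x=y\)
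  by induction.
\end{proof}

\subsection{The hom of an \texorpdfstring{\(\omega\)}{omega}-category}

\begin{definition}\label{def:hom}
  Let \(X\) be a bipointed \(\omega\)-category, and put
  \(\kappa=\overline{\id}\colon\Sigma\Omega X\to X\). The \emph{hom
  \(\omega\)-category} of \(X\) is the globular set \(\Omega X\) with the
  structure map
  \[ \beta\colon T\Omega X\to\Omega X,\qquad \beta(c)=(Sc)[\kappa]. \]
\end{definition}

\noindent
To see that this is an algebra, note that \(\beta\eta=\id\), and that by
\eqref{eq:subst},
\[
  \beta(c[u])=(Sc)[\overline{Su}][\kappa]=(Sc)[\overline{\beta u}]
  \qquad\text{for all } u\colon P\to T\Omega X.
\]
The right side is the same for \(u=\id\) and \(u=\eta\beta\), which says that
\(\beta\circ\mu=\beta\circ T\beta\). Taking instead \(u=\eta x\) for a map
\(x\colon P\to\Omega X\) shows that evaluation in \(\Omega X\) is given by
\(c[x]=(Sc)[\overline x]\). Bipointed morphisms therefore restrict to morphisms
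of homs, so \(\Omega\) is a functor. For \(c=f(\eta)\), we obtain
\begin{equation}\label{eq:hom}
  f(x)=(\Sigma f)(\overline x),
\end{equation}
where the left side is computed in \(\Omega X\) and the right side in \(X\).

\begin{remark}
  This is exactly the hom \(\omega\)-category of~\cite{bm}. The transformation
  \(\Sigma^T\colon\Sigma T\Rightarrow T\Sigma\) used there is defined by the
  clauses~\eqref{eq:susp}, so \(S=\Omega\Sigma^T\). The structure map given
  there to the hom of \((X,\alpha)\) is
  \(\Omega\alpha\circ\Omega T\kappa\circ\Omega\Sigma^T\), which is \(\beta\).
\end{remark}

\subsection{The hom of a free \texorpdfstring{\(\omega\)}{omega}-category}

\begin{theorem}[Benjamin and Markakis]\label{thm:main}
  For every computad \(C\) with two chosen \(0\)-cells, \(\Omega KC\) is free
  on a computad, whose generators are the indecomposable cells of
  \(\Omega KC\).
\end{theorem}

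\begin{proof}
  We check the conditions of Proposition~\ref{prop:criterion}. If \(f(x)=g(y)\)
  in \(\Omega KC\), then \((\Sigma f)(\overline x)=(\Sigma g)(\overline y)\) in
  \(KC\) by~\eqref{eq:hom}. Hence \(\Sigma f=\Sigma g\) and
  \(\overline x=\overline y\), so \(f=g\) by Lemma~\ref{lem:susp}, and \(x=y\).
  This proves (U). By~\eqref{eq:hom} again, an argument of a cell in
  \(\Omega KC\) is an argument of the same cell in \(KC\), so (W) is inherited
  from \(KC\).
\end{proof}

\begin{corollary}
  There is a functor \(\Omega\) from bipointed computads to computads with
  natural isomorphisms \(K\Omega\cong\Omega K\) and
  \(\Cell\Omega\cong\Omega\Cell\).
\end{corollary}

\begin{proof}
  The functor \(\Omega K\) lands in the essential image of the fully faithful
  functor \(K\). This gives the functor and the first isomorphism. Passing to
  underlying globular sets gives the second.
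\end{proof}

\begin{remark}
  The generators can be read off from the syntax. A cell
  \((\Sigma f)(z)=S(f(\eta))[z]\) of \(C\) runs from \(z(v_-)\) to \(z(v_+)\),
  so if it lies in the hom, then \(z\) is of the form \(\overline x\).
  By~\eqref{eq:hom}, a cell of the hom is thus a generator precisely when it is
  a generator of \(C\), or its outermost operation is not a suspension.
\end{remark}

\begin{example}
  Let \(C\) be generated by one object and two endomorphisms \(p,q\) of its
  identity arrow. Vertical composition is the suspension of the composition of
  arrows, so the vertical composites \(p\ast_1q\) and \(q\ast_1p\) are two
  distinct composites of the generators \(p,q\) of the hom. The tree of
  horizontal composition has two branches at the root, so it is not a
  suspension, and \(p\ast_0q\) is a further generator. In the strict case,
  these three cells are equal.
\end{example}

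\section{Applications to sub-\texorpdfstring{\(\omega\)}{omega}-categories}
\label{sec:app}

The criterion also gives an analogue of the Nielsen-Schreier theorem.

\begin{corollary}
  Every sub-\(\omega\)-category of a free \(\omega\)-category is free, and so
  is the limit of every non-empty small diagram of free \(\omega\)-categories.
\end{corollary}

\begin{proof}
  In both cases, the \(\omega\)-category \(X\) in question has a non-empty,
  jointly injective family of morphisms \(\sigma_i\) to free
  \(\omega\)-categories. If \(f(x)=g(y)\) in \(X\), then
  \(f(\sigma_ix)=g(\sigma_iy)\) for all \(i\). So \(f=g\) and
  \(\sigma_ix=\sigma_iy\) for all \(i\), whence \(x=y\). Condition (W) holds
  because any one \(\sigma_i\) preserves the relation of being an argument.
\end{proof}

\noindent
The special case of retracts also follows from the identification of free and
cofibrant \(\omega\)-categories in~\cite{markakis}. Like
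Theorem~\ref{thm:main}, the corollary fails for strict \(\omega\)-categories:
the submonoid of \((\mathbb N,+)\) generated by \(2\) and \(3\) is not free.

\end{document}
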